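\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\LL{\mathcal L}

\begin{document}

\title{Palindromic substitutions: interval exchanges and counterexamples to the conjecture of Hof, Knill and Simon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mas\'akov\'a, Pelantov\'a and Starosta proved that if a primitive substitution $\xi$ fixes a word coding a non-degenerate symmetric exchange of three intervals, then $\xi$ or $\xi^2$ is conjugate to a morphism of class $P$. We remove the square and extend the result to any number of intervals, and to every reversal-closed language whose return words generate subgroups of finite index in the free group. We then disprove the conjecture of Hof, Knill and Simon in both forms that survived Labb\'e's counterexample. The weaker form already fails for a primitive substitution on three letters. It becomes true if reversal is allowed to permute the letters of an auxiliary alphabet.
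\end{abstract}

\section{Introduction}

Palindromes in substitutive sequences owe much of their interest to spectral theory. Hof, Knill and Simon~\cite{HKS} used sequences containing arbitrarily long palindromes, called \textit{palindromic}, to construct Schr\"odinger operators with purely singular continuous spectrum. They obtained such sequences from substitutions of class $P$, which have the form $a\mapsto pp_a$ with palindromes $p$ and $p_a$. They asked whether every palindromic sequence generated by a primitive substitution arises from this class.

The question, known as the HKS conjecture, has been made precise in three ways, listed by Labb\'e and Pelantov\'a~\cite{LP}. Let $P'$ be the class of morphisms conjugate to a morphism of class $P$, and let ${\bf u}$ be a palindromic fixed point of a primitive substitution.
\begin{description}
\item[Version 1.] The word ${\bf u}$ is fixed by a non-identical morphism of class $P'$.
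\item[Version 2.] The language of ${\bf u}$ is generated by a morphism of class $P$.
\item[Version 3.] The language of ${\bf u}$ is that of $\psi({\bf v})$, where ${\bf v}$ is generated by a substitution $\varphi$, and both $\varphi$ and $\psi$ belong to $P'$.
\end{description}
Version 3 was in fact proposed for all palindromic morphic images of fixed points of primitive substitutions.

Version 1 holds for periodic words~\cite{ABCD}, for binary words~\cite{Tan} and for fixed points of marked morphisms~\cite{LP}. Mas\'akov\'a, Pelantov\'a and Starosta~\cite{MPS} established it for codings of a non-degenerate symmetric exchange of three intervals: if a primitive substitution $\xi$ fixes such a word, then $\xi$ or $\xi^2$ is in $P'$. Labb\'e~\cite{Labbe} refuted Version 1 on three letters. Harju, Vesti and Zamboni~\cite{HVZ} observed that his example satisfies Version 2, and they proved Version 3 for words of finite palindromic defect. To our knowledge, Versions 2 and 3 have remained open.

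We first strengthen the theorem of~\cite{MPS}. By Theorem~\ref{t:positive}, a primitive substitution belongs to $P'$, without passing to a power, whenever its language is closed under reversal and the return words of each factor generate a subgroup of finite index in the free group. This covers non-degenerate symmetric exchanges of any number of intervals, Arnoux--Rauzy words, and all reversal-closed tree (or dendric) sets.

Our main result is that Versions 2 and 3 are both false. Theorem~\ref{t:degenerate} gives degenerate three interval exchange words for which Version 2 fails. Non-degeneracy is therefore needed in~\cite{MPS} even if one asks only about languages. These words satisfy Version 3; it is noted in~\cite{LP} that no word separating the two versions was known. Theorem~\ref{t:main} refutes Version 3 by an explicit primitive substitution on three letters, the smallest number allowed by Tan's theorem~\cite{Tan}. Finally, Theorem~\ref{t:twisted} shows that Version 3 becomes true when reversal on the alphabet of ${\bf v}$ is replaced by a suitable involutive antimorphism.

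Section~\ref{sec:prelim} fixes the notation. The positive result is proved in Section~\ref{sec:filling} by means of automorphisms of free groups. Section~\ref{sec:degenerate} treats degenerate exchanges, and Section~\ref{sec:counter} contains the counterexample to Version 3. The corrected statement is proved in Section~\ref{sec:twisted}, and Section~\ref{sec:comments} collects some comments.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of~\cite{Lothaire} and the notation of~\cite{MPS}. The empty word is $\epsilon$, the reversal of $w$ is $\overline{w}$, and $\LL({\bf u})$ is the set of factors of an infinite word ${\bf u}$. An \textit{occurrence} of a factor is the interval of positions that it occupies. A \textit{return word} of a non-empty word $w$ in a language $\LL$ is a word $v$ such that $vw\in\LL$ and $vw$ contains exactly two occurrences of $w$, as a prefix and as a suffix. For a uniformly recurrent language $\LL$ over $\A$, we denote by $X(\LL)$ the set of two-sided words ${\bf x}=(x_n)_{n\in\Z}$ with all factors in $\LL$. Such a language is \textit{aperiodic} if it is not the language of a periodic word.

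As in~\cite{HVZ}, all morphisms of free monoids are non-erasing. A \textit{substitution} is a morphism $\varphi:\A^*\to\A^*$ with $\varphi(a)=aw$ for some letter $a$ and some $w\neq\epsilon$. It \textit{generates} the fixed point $\varphi^\infty(a)=\lim\varphi^n(a)$. A morphism $\xi:\A^*\to\A^*$, where $\#\A\geq2$, is \textit{primitive} if for some $n$ every word $\xi^n(a)$ contains all letters. Some power of $\xi$ is then a substitution. The language $\LL(\xi)$, formed by the factors of the words $\xi^n(a)$, is uniformly recurrent and has $O(n)$ words of length $n$. Every element of $X(\LL(\xi))$ is a shift of $\xi({\bf x})$ for some ${\bf x}\in X(\LL(\xi))$. For these facts see~\cite{Queffelec}.

The \textit{mirror} of a morphism $\varphi:\A^*\to\B^*$ is given by $\overline{\varphi}(a)=\overline{\varphi(a)}$. Morphisms $\varphi$ and $\psi$ are \textit{conjugate} if there is a word $q$ such that $\varphi(a)q=q\psi(a)$ for all letters $a$, or $q\varphi(a)=\psi(a)q$ for all letters $a$. We say that $\varphi$ is of \textit{class $P$} if $\varphi(a)=pp_a$ with palindromes $p$ and $p_a$, and of \textit{class $P'$} if it is conjugate to a morphism of class $P$.

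\begin{proposition}\label{p:classP}
\begin{enumerate}
\item[(i)] Conjugacy is an equivalence relation, and $P'$ is closed under composition {\rm\cite{HVZ}}.
\item[(ii)] A morphism is of class $P'$ if and only if it is conjugate to its mirror {\rm\cite{Tan,LP,MPS}}.
\end{enumerate}
\end{proposition}

Item (ii) is stated in~\cite{MPS} for $\A=\B$. For different alphabets we need only the direct implication. It follows from (i), because $\varphi(a)=pp_a$ gives $\varphi(a)p=p\overline{\varphi}(a)$ and mirrors of conjugate morphisms are conjugate.

The next fact is well known, and we recall its proof.

\begin{lemma}\label{l:pairs}
Let $\xi$ be a primitive morphism with aperiodic language $\LL$. The set of pairs $({\bf x},{\bf y})$ of elements of $X(\LL)$ with $x_{-1}\neq y_{-1}$ and $x_n=y_n$ for all $n\geq0$ is finite and non-empty.
\end{lemma}

\begin{proof}
Call $w$ \textit{left special} if $aw\in\LL$ for at least two letters $a$. By aperiodicity there are left special words of every length, and compactness yields a pair.

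Since the complexity is $O(n)$, there is a constant $c$ such that for infinitely many $n$ at most $c$ words of length $n$ are left special. Hence at most $c$ one-sided infinite words have all their prefixes left special. The common right half of a pair is one of them. When we extend it to the left letter by letter, a choice is possible only if the current infinite word is again one of these words. None of them is periodic, so each is met at most once. The right half therefore has finitely many two-sided extensions.
\end{proof}

\section{Substitutions with a filling language}\label{sec:filling}

Let $F$ be the free group on an alphabet $\A$ with at least two letters. A morphism of $\A^*$ extends to an endomorphism of $F$.

\begin{definition}
A uniformly recurrent language $\LL$ over $\A$ is \textit{filling} if the return words of each non-empty $w\in\LL$ generate a subgroup of finite index in $F$.
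\end{definition}

A filling language is aperiodic, since a long factor of a periodic word has a single return word. We shall compare a primitive morphism with its mirror as automorphisms of $F$. The approach is modelled on the study of stabilizers of laminations by Bestvina, Feighn and Handel~\cite{BFH}.

Besides elementary properties of free groups~\cite{LS}, we use two results. Let $\partial F$ be the set of right-infinite reduced words, on which $F$ acts by left multiplication. A non-trivial element of $F$ fixes only eventually periodic words.
\begin{itemize}
\item \textit{Bounded cancellation}~\cite{Cooper}. The group ${\rm Aut}(F)$ acts on $\partial F$, with $\Phi(g{\bf z})=\Phi(g)\Phi({\bf z})$. For each automorphism $\Phi$ there is a constant $c$ such that, whenever $g$ is a prefix of ${\bf z}\in\partial F$, we have $\Phi(g)=g'r$ with $g'$ a prefix of $\Phi({\bf z})$ and $|r|\leq c$.
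\item \textit{The Baumslag--Taylor theorem}~\cite{BT}. If an automorphism of $F$ induces the identity on the abelianization $\Z^\A$ and has a positive power which is inner, then it is inner.
\end{itemize}

The filling property enters only through the following lemma.

\begin{lemma}\label{l:action}
Let $\LL$ be filling. Let $F$ act on the right on some set, and let $Q$ be a finite subset of this set. Suppose that for every $w\in\LL$ the set
\[
D(w)=\{q\in Q\colon q\cdot w'\in Q\text{ for every prefix $w'$ of $w$}\}
\]
is non-empty. Then the stabilizer of some element of $Q$ has finite index in $F$.
\end{lemma}

\begin{proof}
Choose a non-empty $w\in\LL$ with $\#D(w)$ minimal, and let $v$ be a return word of $w$. Since $w$ is a prefix of $vw$, we have $D(vw)\subset D(w)$, and minimality gives equality. If $q\in D(vw)$, then $q\cdot v\in D(w)$. Thus $v$ permutes the finite set $D(w)$. The subgroup generated by the return words of $w$ therefore acts on $D(w)$. The kernel of this action has finite index in that subgroup, and hence in $F$.
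\end{proof}

The first consequence is invertibility; compare~\cite{BDDLP} for the case of tree sets.

\begin{proposition}\label{p:invertible}
A primitive morphism $\xi$ with a filling language is an automorphism of $F$.
\end{proposition}

\begin{proof}
Put $G=\xi(F)$ and let $F$ act on the cosets $Gg$. Let $Q$ consist of the cosets $Gp$, where $p$ is a prefix of the image of a letter. Then $Gp\in Q$ for every prefix $p$ of a word in $\xi(\A^*)$. Each $w\in\LL(\xi)$ is a factor of such a word, so $D(w)\neq\emptyset$.

By Lemma~\ref{l:action}, a conjugate of $G$, and thus $G$ itself, has finite index $i$. Schreier's formula gives $1+i(\#\A-1)={\rm rank}\,G\leq\#\A$, whence $i=1$. A surjective endomorphism of $F$ is an automorphism.
\end{proof}

\begin{lemma}\label{l:inner}
Let $\Psi\in{\rm Aut}(F)$ induce the identity on $\Z^\A$. If $\Psi$ fixes a word ${\bf z}\in\A^\N$ with a filling language, then $\Psi$ is inner.
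\end{lemma}

\begin{proof}
Let $p_n$ be the prefix of ${\bf z}$ of length $n$. Bounded cancellation gives $\Psi(p_n)=p_mr$ with $|r|\leq c$. As $\Psi$ preserves the sum of exponents, $|m-n|\leq c$. Hence all the elements $q_n=p_n^{-1}\Psi(p_n)$ lie in the finite set $Q=\{q\in F\colon |q|\leq 2c\}$.

Let $F$ act on itself by $q\cdot g=g^{-1}q\Psi(g)$. Then $q_n=1\cdot p_n$. If $w$ occurs in ${\bf z}$ starting at position $n$, then $q_n\in D(w)$. By Lemma~\ref{l:action}, there is $q$ such that $\Psi(g)=q^{-1}gq$ on a subgroup of finite index. Every $g\in F$ has a positive power in this subgroup, so $\Psi(g)^k=(q^{-1}gq)^k$ for some $k\geq1$. Roots in $F$ are unique, and therefore $\Psi(g)=q^{-1}gq$.
\end{proof}

\begin{theorem}\label{t:positive}
If the language of a primitive morphism $\xi$ is filling and closed under reversal, then $\xi$ belongs to class $P'$.
\end{theorem}

\begin{proof}
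Put $\LL=\LL(\xi)$ and $X=X(\LL)$. Since $\overline{\xi}^{\,n}(a)=\overline{\xi^n(a)}$, the morphism $\overline{\xi}$ is primitive with the same language $\LL$. By Proposition~\ref{p:invertible}, both $\xi$ and $\overline{\xi}$ are automorphisms of $F$. They have the same incidence matrix, so $\Phi=\xi^{-1}\overline{\xi}$ induces the identity on $\Z^\A$. We will show that $\Phi$ is inner.

For ${\bf x}\in X$, set ${\bf x}^+=x_0x_1\cdots$ and ${\bf x}^-=x_{-1}^{-1}x_{-2}^{-1}\cdots$, and define
\[
\Lambda=\{(g{\bf x}^-,g{\bf x}^+)\colon g\in F,\ {\bf x}\in X\}\subset\partial F\times\partial F.
\]
Shifting ${\bf x}$ to the left by one position multiplies both ${\bf x}^-$ and ${\bf x}^+$ by $x_0^{-1}$. Moreover $\xi({\bf x}^\pm)=\xi({\bf x})^\pm$, we have $\xi(X)\subset X$, and every element of $X$ is a shift of an element of $\xi(X)$. As $\xi(F)=F$, it follows that $\xi(\Lambda)=\Lambda$. The same holds for $\overline{\xi}$. Consequently $\Phi$ maps onto itself the set $\Sigma$ of those ${\bf z}\in\partial F$ which are the second coordinate of two distinct elements of $\Lambda$.

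We claim that $\Sigma$ is the union of the orbits $F{\bf x}^+$, where $({\bf x},{\bf y})$ runs through the pairs of Lemma~\ref{l:pairs}. These orbits clearly lie in $\Sigma$. Conversely, let $g{\bf x}^+=h{\bf y}^+$ and $g{\bf x}^-\neq h{\bf y}^-$. The words ${\bf x}^+$ and ${\bf y}^+$ have a common tail. After shifting ${\bf x}$ and ${\bf y}$ and changing $g$ and $h$ accordingly, we may assume ${\bf x}^+={\bf y}^+$. Then $h^{-1}g$ fixes an aperiodic word, so $g=h$ and ${\bf x}\neq{\bf y}$. A common shift of ${\bf x}$ and ${\bf y}$ is a pair as in Lemma~\ref{l:pairs}, which proves the claim.

Thus $\Phi$ permutes a finite non-empty set of $F$-orbits. We obtain $k\geq1$, $g\in F$ and ${\bf x}\in X$ with $\Phi^k({\bf x}^+)=g{\bf x}^+$. The automorphism $h\mapsto g^{-1}\Phi^k(h)g$ fixes ${\bf x}^+$, so it is inner by Lemma~\ref{l:inner}. Hence $\Phi^k$ is inner, and so is $\Phi$ by the Baumslag--Taylor theorem. This gives $h\in F$ such that
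\[
\overline{\xi}(a)=h^{-1}\xi(a)h\qquad\text{for all }a\in\A.
\]

It remains to see that $h$ or $h^{-1}$ lies in $\A^*$. Fix a letter $a$ and write $\xi(a)=r^m$, where the word $r$ is not a proper power. Positive words that are conjugate in $F$ are cyclic shifts of each other. So $\overline{\xi}(a)=r_1^{-1}\xi(a)r_1$ for some factorization $r=r_1r_2$. The centralizer of $\xi(a)$ is generated by $r$, whence $h=r^jr_1$ with $j\in\Z$. For $j\geq0$ we have $h\in\A^*$, and for $j<0$ we have $h^{-1}=r_2r^{-j-1}\in\A^*$. Therefore $\xi$ is conjugate to $\overline{\xi}$, and Proposition~\ref{p:classP} applies.
\end{proof}

The \textit{extension graph} of $w\in\LL$ is the bipartite graph whose vertices are the left and the right extensions of $w$, with an edge $(a,b)$ whenever $awb\in\LL$. If $\LL$ is uniformly recurrent, contains $\A$, and all its extension graphs are connected, then the return words of every factor generate $F$~\cite{Tree}. The extension graphs are trees for Arnoux--Rauzy words~\cite{Tree} and for codings of non-degenerate interval exchanges, that is, those satisfying Keane's condition i.d.o.c.~\cite{Bifix}. The languages of Arnoux--Rauzy words are closed under reversal, and so are those of non-degenerate symmetric exchanges~\cite{BMP}.

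\begin{corollary}\label{c:iet}
A primitive morphism belongs to $P'$ if its language is closed under reversal and has connected extension graphs. In particular, every primitive substitution fixing an Arnoux--Rauzy word, or a word coding a non-degenerate symmetric exchange of $k\geq2$ intervals, belongs to $P'$.
\end{corollary}

\section{Degenerate exchanges of three intervals}\label{sec:degenerate}

Both of our counterexamples use the morphism
\[
\sigma_{01}:\quad A\mapsto0,\quad B\mapsto01,\quad C\mapsto1,
\]
which relates three interval exchange words to Sturmian words in~\cite{ABMP,MPS}.

Let $\theta=(3-\sqrt5)/2$, and let $R(x)=x+\theta \bmod 1$ act on $[0,1)$. We code $[0,1-\theta)$ by $0$ and $[1-\theta,1)$ by $1$. The coding of the orbit of $\theta$ is the Fibonacci word ${\bf f}$, the fixed point of $0\mapsto01$, $1\mapsto0$; see~\cite{Lothaire}.

Choose a positive integer $t$ such that the fractional part $\delta=\{t\theta\}$ lies in $(0.1,\,0.3)$. There are infinitely many such $t$. Put $\alpha=1-\theta-\delta$ and $\beta=1-\theta$. The first return map of $R$ to $J=[0,1-\delta)$ is
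\[
T(x)=\begin{cases}
x+\theta&\text{if }x\in J_A=[0,\alpha),\\
x+2\theta-1&\text{if }x\in J_B=[\alpha,\beta),\\
x+\theta-1&\text{if }x\in J_C=[\beta,1-\delta).
\end{cases}
\]
It is a minimal symmetric exchange of three intervals. Since $R^t(\alpha)=\beta$, the point $\beta$ lies on the $T$-orbit of $\alpha$, so $T$ is degenerate.

Let ${\bf u}_t$ be the coding of the orbit of $\theta$ under $T$. Then $\sigma_{01}({\bf u}_t)={\bf f}$. The Fibonacci word contains no fourth power~\cite{Karhumaki}, and hence neither does ${\bf u}_t$.

Recall that a word is \textit{rich}, or has defect zero, if each of its factors $w$ contains $|w|+1$ distinct palindromes. An infinite rich word is palindromic.

\begin{lemma}\label{l:fixed}
For large $t$, the word ${\bf u}_t$ is rich and is fixed by a primitive substitution.
\end{lemma}

\begin{proof}
Every factor of ${\bf u}_t$ codes a piece of an orbit which avoids the endpoints of the three intervals. It therefore survives a small change of the parameters, and so occurs in a coding of a non-degenerate symmetric exchange. Such codings are rich~\cite{BMP,BDGZ}.

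The factors of ${\bf f}$ of length $t$ correspond bijectively to the intervals cut out by the points $R^{-i}(0)$, $0\leq i\leq t$. Since $1-\delta=R^{-t}(0)$, the first $t$ letters of the $R$-coding of a point decide whether it lies in $J$.

Let $\tau$ be a power of the Fibonacci morphism such that $\tau(0)$ and $\tau(1)$ have a common prefix of length $t$. This prefix starts with $0$. In ${\bf f}=\tau({\bf f})$, every block $\tau(i)$ thus begins at a visit to $J$ and is followed by the same $t$ letters. The visits to $J$ during the block depend only on $i$. Consequently ${\bf u}_t=h({\bf f})$ for a morphism $h$ with $\sigma_{01}h=\tau$.

The substitution $\xi=h\sigma_{01}$ fixes ${\bf u}_t$. Its powers $\xi^n=h\tau^{n-1}\sigma_{01}$ map the letters to arbitrarily long factors of the uniformly recurrent word ${\bf u}_t$. So $\xi$ is primitive.
\end{proof}

\begin{lemma}\label{l:connection}
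For large $t$, there is a word $v$ containing each of $A,B,C$ at least eight times such that $X(\LL({\bf u}_t))$ contains two words of the form
\[
{\bf p}\,B\,v\,CA\,{\bf s}\qquad\text{and}\qquad{\bf p}\,AC\,v\,B\,{\bf s},
\]
with the same left-infinite word ${\bf p}$ and the same right-infinite word ${\bf s}$.
\end{lemma}

\begin{proof}
Let $T^j(\alpha)=\beta$, and let $v$ code the points $T(\alpha),\dots,T^{j-1}(\alpha)$. These are the points $R^i(\alpha)$, $0<i<t$, which lie in $J$. Each of $J_A,J_B,J_C$ has length greater than $0.08$. For large $t$, each of them is therefore visited at least eight times.

As $T(\beta)=0$, the two-sided coding of $\alpha$ has the form ${\bf p}BvCA{\bf s}$. The orbit of $\alpha$ is not periodic, so it passes through each of the endpoints $\alpha$, $\beta$, $0$ exactly once. For small $\eta>0$ we have
\[
\alpha-\eta\in J_A,\qquad T(\alpha-\eta)\in J_C,\qquad T^2(\alpha-\eta)=T(\alpha)-\eta,
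\]
\[
\beta-\eta\in J_B,\qquad T(\beta-\eta)=T^2(\beta)-\eta.
\]
At all other points of the orbit, $T$ is locally a translation and the coding letter is locally constant. Hence the coding of $\alpha-\eta$ tends to ${\bf p}ACvB{\bf s}$ as $\eta\to0$.
\end{proof}

\begin{theorem}\label{t:degenerate}
For all sufficiently large $t$ with $0.1<\{t\theta\}<0.3$, the word ${\bf u}_t$ is a palindromic fixed point of a primitive substitution, and no substitution of class $P'$ generates a word with language $\LL({\bf u}_t)$.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{l:fixed}. Put $\LL=\LL({\bf u}_t)$. If two distinct elements of $X(\LL)$ differ at finitely many positions, then a common shift turns them into one of the pairs of Lemma~\ref{l:pairs}. So there is a constant $K$ such that the positions where they differ always lie in an interval of $K$ integers.

Suppose that a substitution $\varphi\in P'$ generates a word with language $\LL$. Then $\varphi$ maps $X(\LL)$ into itself. Choose $n$ so that $m=|\varphi^n(ABC)|\geq K$. Let $a,b,c,V$ be the images of $A,B,C,v$ under $\varphi^n$. Then $|V|\geq8m$. Applying $\varphi^n$ to the two words of Lemma~\ref{l:connection}, we see that the words
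\[
b\,V\,ca\qquad\text{and}\qquad ac\,V\,b
\]
differ only inside an interval of $K$ positions. The two copies of $V$ are displaced by $d=\bigl||ac|-|b|\bigr|<m$.

Assume that $d>0$. Then $V_i=V_{i+d}$ for all $0\leq i<|V|-d$, except for indices in an interval of $K$ integers. At least $8m-d-K\geq6d$ indices remain, and they form at most two intervals. The equality thus holds for $3d$ consecutive indices. So $V\in\LL$ contains a fourth power, a contradiction.

Hence $d=0$. Since $|V|>K$, the two words agree to the left of $V$ or to the right of $V$. That is, $b=ac$ or $b=ca$. By Proposition~\ref{p:classP}, $\chi=\varphi^n$ is conjugate to $\overline{\chi}$, and therefore
\[
\chi(B)=\chi(AC)\ \Leftrightarrow\ \overline{\chi}(B)=\overline{\chi}(AC)\ \Leftrightarrow\ \chi(B)=\chi(CA),
\]
where the second equivalence is obtained by reversing both sides. So $b=ac=ca$, and $a,b,c$ are powers of one word. Again $V$ contains a fourth power, a contradiction.
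\end{proof}

\begin{remark}
Being rich, the words ${\bf u}_t$ satisfy Version 3 by the theorem of~\cite{HVZ}. Thus Version 2 is strictly stronger than Version 3.
\end{remark}

\section{A counterexample to the weakest version}\label{sec:counter}

\subsection{Palindromes covering a position}

Morphisms of class $P'$ produce long palindromes near every position. This suggests the following obstruction.

\begin{definition}
A two-sided infinite word is \textit{sparse} if each position belongs to only finitely many occurrences of palindromes.
\end{definition}

\begin{proposition}\label{p:notsparse}
Let ${\bf v}$ be generated by a substitution $\varphi\in P'$, and let $\psi\in P'$. Suppose that $\LL=\LL(\psi({\bf v}))$ is uniformly recurrent and aperiodic. Then no element of $X(\LL)$ is sparse.
\end{proposition}

\begin{proof}
Call a letter $b$ \textit{growing} if $|\varphi^n(b)|\to\infty$, and \textit{bounded} otherwise. For primitive $\varphi$, all letters are growing. In general, if ${\bf v}$ has arbitrarily long factors made of bounded letters, then it contains all powers of some non-empty word~\cite{ER}. So does $\psi({\bf v})$, contrary to the assumptions on $\LL$. Hence there is a constant $D$, independent of $n$, with the following property. In the decomposition
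\[
\psi({\bf v})=\chi(v_0)\chi(v_1)\chi(v_2)\cdots,\qquad\chi=\psi\varphi^n,
\]
every position is within distance $D$ of a block $\chi(b)$ with $b$ growing.

By Proposition~\ref{p:classP}, $\chi$ is conjugate to $\overline{\chi}$. Suppose first that $\chi(b)q=q\overline{\chi}(b)$ for all letters $b$. Reversal shows that $\overline{q}$ satisfies the same equations. So both $q$ and $\overline{q}$ are prefixes of every sufficiently long word $\chi(z)$. It follows that $q=\overline{q}$, that each $\chi(b)q$ is a palindrome, and that every block is followed by $q$. If instead $q\chi(b)=\overline{\chi}(b)q$ for all $b$, then in the same way each $q\chi(b)$ is a palindrome and all but finitely many blocks are preceded by $q$.

Given $N$, choose $n$ so that $|\chi(b)|\geq N$ for all growing $b$, and put $M=|q|+\max_b|\chi(b)|$. All but finitely many positions of $\psi({\bf v})$ are within distance $D$ of an occurrence of a palindrome whose length lies in $[N,M]$.

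Now let ${\bf x}\in X(\LL)$. Its factor $x_{-D-M}\cdots x_{D+M}$ occurs infinitely often in $\psi({\bf v})$. Therefore an occurrence in ${\bf x}$ of a palindrome of length at least $N$ meets $[-D,D]$. Since $N$ is arbitrary, ${\bf x}$ is not sparse.
\end{proof}

\subsection{The substitution}

Consider the following word of length $24$ and its reversal:
\begin{align*}
W&=BCCCACBAAAAC\;BAAACABCCCCA,\\
\overline{W}&=ACCCCBACAAAB\;CAAAABCACCCB.
\end{align*}
We define a primitive substitution $\xi$ by
\begin{equation}\label{eq:xi}
\xi(A)=W,\qquad\xi(B)=W\overline{W},\qquad\xi(C)=\overline{W},
\end{equation}
and put ${\bf u}=\xi^\infty(B)$. We have $\xi=h\sigma_{01}$, where $h(0)=W$ and $h(1)=\overline{W}$.

Let $E$ be the antimorphism of $\{0,1\}^*$ with $E(0)=1$ and $E(1)=0$. A non-empty word fixed by $E$ is an \textit{antipalindrome}. Applying $\sigma_{01}$ to the four displayed halves of $W$ and $\overline{W}$, we find that $\tau=\sigma_{01}h$ is given by
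\[
\tau(0)=w\,r,\qquad\tau(1)=w\,E(r),
\]
where
\[
w=E(w)=01111010100001,\qquad
\begin{aligned}
r&=010\underline{0}0100111110,\\
E(r)&=10000011011101.
\end{aligned}
\]
The underlining marks a letter for later use. The word $\sigma_{01}({\bf u})$ is fixed by $\tau$, so
\[
{\bf u}=h\bigl(\tau^\infty(0)\bigr).
\]
Binary morphisms of this shape are known to generate long antipalindromes; up to conjugacy, they form the class $\mathcal A_1$ of~\cite{AMP}.

\begin{lemma}\label{l:palindromic}
The word ${\bf u}$ is palindromic.
\end{lemma}

\begin{proof}
For every binary word $z$ we have $E(\tau(z)w)=\tau(E(z))w$ and $\overline{h(z)}=h(E(z))$. Both $\tau(0)$ and $\tau(1)$ begin with $w$. So if $z\in\LL(\tau)$ is an antipalindrome, then $\tau(z)w$ is a longer antipalindrome in $\LL(\tau)$. Starting from $z=w$, we obtain infinitely many antipalindromes, and $h$ maps them to palindromes in $\LL({\bf u})$.
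\end{proof}

The marked letter is a $0$, and it has index $17$ in $\tau(0)$ when we count from zero. Hence $\tau^{n+1}(0)$ contains a copy of $\tau^n(0)$ starting at index $17\cdot28^n$, with letters on both sides of it. These nested words define ${\bf y}\in X(\LL(\tau))$ such that $y_0=0$ and
\begin{equation}\label{eq:y}
{\bf y}=\cdots w\,r_{-1}\,w\,r_0\,w\,r_1\cdots,\qquad w\,r_m=\tau(y_m).
\end{equation}
Here $r_m$ occupies the positions $[28m-3,\,28m+10]$, and the preceding copy of $w$ occupies $[28m-17,\,28m-4]$. Position $0$ carries the marked letter of $r_0=r$.

\begin{lemma}\label{l:anti}
Every position of ${\bf y}$ belongs to only finitely many occurrences of antipalindromes.
\end{lemma}

\begin{proof}
Consider the lengths of the maximal runs of equal letters in ${\bf y}$. In this sequence the group $4,1,1,1,1,4$ alternates with one of the groups
\[
1,1,1,3,1,2,5,2\qquad\text{and}\qquad2,5,2,1,3,1,1,1.
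\]
The four $1$'s of the first group come from the central factor $0101$ of $w$. Position $0$ is the middle of a run of length $3$, whose two neighbours have length $1$.

The centre of an antipalindrome lies between two runs. There are three possibilities.
\begin{itemize}
\item The two runs have different lengths. Then the radius of the antipalindrome is at most the smaller length, which is $1$ or $2$. It is $1$ if one of the runs has length $3$.
\item Both runs have length $1$, and the next runs on the two sides have different lengths. One of these lengths is $1$, so the radius is at most $2$.
\item The centre is the middle of one of the copies of $w$ in~\eqref{eq:y}.
\end{itemize}
In the first two cases the occurrence has length at most $4$ and does not contain position $0$.

In the third case, let the centre lie in the copy of $w$ preceding $r_i$. Unless the occurrence is contained in this copy, it meets exactly the blocks $r_{i-k},\dots,r_{i+k-1}$ among the $r_m$, for some $k\geq1$. Both the first and the last letter of $r_m$ are equal to $y_m$. Therefore $y_{i-k}\cdots y_{i+k-1}$ is an antipalindrome. We call this occurrence the \textit{parent} of the original one. It is strictly shorter, and each occurrence is the parent of only finitely many others.

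An occurrence containing position $0$ meets $r_0$, so it has a parent which also contains position $0$. Since lengths cannot decrease forever, no occurrence of an antipalindrome contains position $0$.

We now use induction on $|n|$. Let $n\neq0$. Every occurrence of length greater than $14$ that contains $n$ has a parent. If $n$ lies in $r_m$, the parent contains $m$, and $|m|<|n|$. If $n$ lies in the copy of $w$ preceding $r_m$, the parent contains $m-1$ or $m$, and both are smaller than $|n|$ in absolute value. By induction there are finitely many possible parents, and the claim follows.
\end{proof}

\begin{lemma}\label{l:sparse}
The word ${\bf x}=h({\bf y})\in X(\LL({\bf u}))$ is sparse.
\end{lemma}

\begin{proof}
The word ${\bf x}$ is a concatenation of the blocks $W$ and $\overline{W}$. The factor $A^4$ occurs exactly once in each block and never across a boundary. It is surrounded as $BA^4C$ in $W$ and as $CA^4B$ in $\overline{W}$. Hence every occurrence of $W$ or $\overline{W}$ in ${\bf x}$ is one of the blocks.

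An occurrence of a palindrome of length at least $48$ contains a complete block. The reflection about its centre sends each complete block $W$ to a block $\overline{W}$, and conversely. So the complete blocks inside it form $h(y_i\cdots y_j)$, where $y_i\cdots y_j$ is an antipalindrome. The interval $[i,j]$ determines the occurrence up to finitely many choices. If the occurrence contains a given position of the block $h(y_m)$, then $[i,j]$ contains $m-1$, $m$ or $m+1$. Lemma~\ref{l:anti} leaves finitely many such intervals.
\end{proof}

\begin{theorem}\label{t:main}
The fixed point ${\bf u}$ of the primitive ternary substitution~\eqref{eq:xi} is palindromic. There are no morphisms $\varphi,\psi$ of class $P'$, over any alphabets, such that $\varphi$ is a substitution generating a word ${\bf v}$ with $\LL(\psi({\bf v}))=\LL({\bf u})$.
\end{theorem}

\begin{proof}
The word ${\bf u}$ is palindromic by Lemma~\ref{l:palindromic}, and $X(\LL({\bf u}))$ contains a sparse word by Lemma~\ref{l:sparse}. A periodic word containing arbitrarily long palindromes is not sparse, since they can be translated by multiples of the period so as to cover the origin. Thus $\LL({\bf u})$ is aperiodic. It is also uniformly recurrent, and Proposition~\ref{p:notsparse} finishes the proof.
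\end{proof}

\section{Class $P$ up to an involution}\label{sec:twisted}

The palindromes in our last example come from a morphism compatible with $E$ instead of reversal. We show that such a description always exists. The proof adapts the return word argument given in~\cite{HVZ} for rich words.

Let ${\bf u}$ be an aperiodic fixed point of a primitive substitution $\xi$, and let $\LL=\LL({\bf u})$. For a non-empty $p\in\LL$, regard the set $\B_p$ of return words of $p$ as an alphabet, and let $h_p:\B_p^*\to\A^*$ be the concatenation map. This map is injective, and the words of $\LL$ which begin and end with $p$ are exactly the words $h_p(y)p$ with $y$ in the \textit{derived language}
\[
\LL_p=\{y\in\B_p^*\colon h_p(y)p\in\LL\},
\]
which is uniformly recurrent~\cite{Durand}. There is a constant $K$ such that $|p|/K\leq|r|\leq K|p|$ for all $p$ and all $r\in\B_p$~\cite{DHS}. The next lemma goes back to~\cite{Durand,HZ}.

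\begin{lemma}\label{l:derived}
Up to renaming of letters, there are finitely many languages $\LL_p$.
\end{lemma}

\begin{proof}
By primitivity there is $Q$ with $\max_a|\xi^{j+1}(a)|\leq Q\min_a|\xi^j(a)|$ for all $j\geq0$. Take the least $j$ with $\min_a|\xi^j(a)|\geq(K+1)|p|$. Then $\max_a|\xi^j(a)|\leq Q(K+1)|p|$.

For a word $ab\in\LL$ of length two, consider the occurrences of $p$ in $\xi^j(ab)$ which begin inside $\xi^j(a)$. Each of them is followed by a further occurrence within $\xi^j(ab)$. Let $g(ab)\in\B_p^*$ list the corresponding return words in order. Then $|g(ab)|\leq QK(K+1)+1$, and $\LL_p$ is the language of $g(u_0u_1)g(u_1u_2)\cdots$. Up to renaming, there are finitely many such maps $g$.
\end{proof}

\begin{theorem}\label{t:twisted}
An aperiodic fixed point ${\bf u}\in\A^\N$ of a primitive substitution is palindromic if and only if there exist an involutive antimorphism $\Theta$ of some $\B^*$, a primitive morphism $\tau:\B^*\to\B^*$, a morphism $h:\B^*\to\A^*$, and words $z\in\B^*\setminus\{\epsilon\}$, $p\in\A^*$, such that
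\begin{equation}\label{eq:twisted}
\Theta\bigl(\tau(y)z\bigr)=\tau\bigl(\Theta(y)\bigr)z
\quad\text{and}\quad
\overline{h(y)p}=h\bigl(\Theta(y)\bigr)p
\quad\text{for all }y\in\B^*,
\end{equation}
and $\LL({\bf u})$ is the set of factors of the words in $h(\LL(\tau))$.
\end{theorem}

\begin{proof}
$(\Leftarrow)$: Taking $y=\epsilon$ gives $\Theta(z)=z$ and $\overline{p}=p$. By~\eqref{eq:twisted}, $z$ is then a prefix of every $\tau(y)z$, and $p$ is a prefix of every $h(y)p$. So for $y\in\LL(\tau)$ we have $\tau(y)z\in\LL(\tau)$ and $h(y)p\in\LL({\bf u})$. Iterating $y\mapsto\tau(y)z$ from $\epsilon$ yields arbitrarily long words fixed by $\Theta$, and $y\mapsto h(y)p$ turns them into palindromes.

$(\Rightarrow)$: The language $\LL$ is uniformly recurrent and contains long palindromes, so it is closed under reversal. By K\"onig's lemma it contains palindromes $p_1,p_2,\dots$ of increasing length, each a central factor of the next. Write $\B_n,h_n,\LL_n$ for the objects attached to $p_n$.

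For $r\in\B_n$, we have $\overline{rp_n}=r'p_n$ for a unique $r'\in\B_n$. The involution $r\mapsto r'$ extends to an antimorphism $\Theta_n$ satisfying
\[
\overline{h_n(y)p_n}=h_n\bigl(\Theta_n(y)\bigr)p_n\qquad\text{for all }y\in\B_n^*.
\]
By Lemma~\ref{l:derived}, infinitely many triples $(\B_n,\Theta_n,\LL_n)$ agree up to renaming. Fix such an index $n$, and let $m$ be a much larger one.

Let $s$ be the prefix of $p_m$ preceding the first occurrence of $p_n$. By symmetry, $p_m=s\,h_n(z)p_n\overline{s}$ for some $z\in\LL_n$, and $z\neq\epsilon$ for large $m$. For $r\in\B_m$, the word $rp_m$ begins and ends with $p_m$. It therefore equals $s\,h_n(\tau(r)z)p_n\overline{s}$ for a unique word $\tau(r)\in\B_n^*$. In other words, $rs=s\,h_n(\tau(r))$. Extending $\tau$ to a morphism, we obtain
\[
h_m(y)p_m=s\,h_n\bigl(\tau(y)z\bigr)p_n\overline{s}\qquad\text{for all }y\in\B_m^*.
\]
This shows that $\tau(\LL_m)\subset\LL_n$. Reversing both sides and using the injectivity of $h_n$ gives $\Theta_n(\tau(y)z)=\tau(\Theta_m(y))z$.

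Since $|r|\geq|p_m|/K$, for large $m$ each $\tau(r)$ is long enough to contain all letters of $\B_n$. After identifying the two triples, $\tau$ is primitive, and $\LL(\tau)=\LL_n$ by uniform recurrence. It remains to take $\Theta=\Theta_n$, $h=h_n$ and $p=p_n$.
\end{proof}

When $\Theta$ is the reversal, \eqref{eq:twisted} makes $\tau$ and $h$ conjugate to their mirrors, which is the conclusion of Version 3. By Theorem~\ref{t:main}, this choice of $\Theta$ is not always possible.

\section{Comments}\label{sec:comments}

\begin{itemize}
\item
Since $P'$ is closed under composition, allowing any finite number of further morphisms of class $P'$ in Version 3 does not affect Theorem~\ref{t:main}.

\item
In its original form, for morphic images of fixed points, Version 3 fails even on two letters. Let $\kappa(A)=01$, $\kappa(B)=011$ and $\kappa(C)=0111$. The word $\kappa(z)0$ is a palindrome exactly when $z$ is. Hence $\kappa({\bf u})$ is palindromic, with ${\bf u}$ as in Theorem~\ref{t:main}. A long palindrome in $\kappa({\bf x})$, trimmed to its first and last $0$, comes from a palindrome in ${\bf x}$. So $\kappa({\bf x})$ is sparse, and Proposition~\ref{p:notsparse} applies as before.

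\item
The substitutions of Theorems~\ref{t:degenerate} and~\ref{t:main} both satisfy $\xi(B)=\xi(AC)$, so they are not injective. We do not know whether Version 2 or Version 3 can fail for an injective substitution on three letters.
\end{itemize}

\end{document}
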